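# Guarding Offices with Sliding Cameras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Minimum Sliding Cameras problem in orthogonal polygons. A sliding camera travels along an axis-parallel segment and looks perpendicularly to its track. The task is to see the whole polygon with as few cameras as possible. Katz and Morgenstern introduced the problem in 2011, and its complexity in simple polygons has been open since.

We prove that the problem is NP-complete in simple polygons, even in *office-like* ones, which are made of rectangular rooms and corridors. For polygons with holes, we prove APX-completeness, answering a question of Biedl et al. Thus, unless P = NP, the known PTAS for simple polygons can neither be improved to an exact polynomial-time algorithm nor be extended to holes.

On the positive side, we give a dynamic program that guards any simple orthogonal polygon with $n$ vertices optimally in time $2^{O(\sqrt n)}$. Under the Exponential Time Hypothesis, this is best possible, and polygons with holes admit no $2^{o(n)}$-time algorithm.

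## 1 Introduction

The Art Gallery Problem (AGP) asks for a smallest set of guards that together see a given polygon. Its difficulty depends strongly on the shape of the polygon and on what a guard can do.

Surveillance systems in which cameras are mounted on straight rails motivate the following variant. A *sliding camera* in an orthogonal polygon $\mathcal P$ is an axis-parallel segment $s\subseteq\mathcal P$. It sees a point $p$ if some segment in $\mathcal P$ perpendicular to $s$ joins $p$ to $s$. The Minimum Sliding Cameras problem (MSC) [17] asks for a smallest set of cameras that sees all of $\mathcal P$.

In this paper, we determine the complexity of MSC with and without holes. The known hardness proofs thicken a drawing of a planar graph, so the faces of the graph become holes. We work with the room-and-corridor polygons that Fekete et al. [13] studied for the Dispersive AGP, and we avoid holes by letting many signals share one room without interacting.

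### 1.1 Our contributions

We obtain three results for orthogonal polygons with $n$ vertices.

- MSC is NP-complete in simple polygons, even in hole-free office-like polygons and in simple polyominoes; see Theorem 3 and Corollary 4.
- MSC is APX-complete in polygons with holes, even in office-like ones. Under the Exponential Time Hypothesis (ETH), it cannot be solved there in time $2^{o(n)}$; see Theorem 5.
- In simple polygons, MSC can be solved in time $2^{O(\sqrt n)}$, while ETH excludes time $2^{o(\sqrt n)}$; see Theorem 12 and Corollary 4.

Statements marked with (⋆) are proved in the appendix.

### 1.2 Previous work

The classic AGP is NP-hard in simple polygons [19], including orthogonal ones [23]. With orthogonal notions of visibility, however, the absence of holes often helps. Worman and Keil [25] compute optimal sets of point guards under $r$-visibility in simple orthogonal polygons in polynomial time. Katz and Morgenstern [17] do the same for sliding cameras that all have one orientation, and Győri and Mezei [15] reduce the runtime to linear.

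For cameras of both orientations, Durocher and Mehrabi [12] proved NP-hardness in polygons with holes. De Berg, Durocher, and Mehrabi [10] solved monotone polygons in linear time. Biedl et al. [4] gave a constant-factor approximation that allows holes, and an exact algorithm for polygons whose pixelation has bounded treewidth. They list two open questions: whether MSC is NP-hard in simple polygons, and whether it has a PTAS or is APX-hard. The second is raised again for polygons with holes in [5]. Bandyapadhyay and Basu Roy [3] then found a PTAS for simple polygons, and another for polygons with holes when all cameras are horizontal. To our knowledge, NP-hardness without holes and APX-hardness with holes have both remained open.

Office-like polygons are due to Cruz and Tomás [7]. Fekete et al. [13] showed that the Dispersive AGP is NP-complete in office-like polygons with holes. In their reduction, each connecting corridor is a private demand that must be served from one of two places. Small *banning-type* subpolygons force guards that remove all other options. They also use vertical strips through stacked rooms, to compare the sizes of guard sets. Our gadgets have similar features.

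We borrow two ideas. Biedl et al. [4] already reduce from Vertex Cover and let forced cameras cover the uninteresting parts of the polygon. Sending the rows of a planar instance back and forth across open space goes back to the hardness proof for terrain guarding by King and Krohn [18]; see also Abrahamsen and Stade [1] for packing in simple polygons.

### 1.3 Preliminaries and first observations

Polygons are closed sets. For $p\in\mathcal P$, let $h(p)$ and $v(p)$ be the maximal horizontal and vertical segments in $\mathcal P$ through $p$. A vertical camera sees $p$ if and only if it meets $h(p)$, and a horizontal camera does so if and only if it meets $v(p)$. Extending a camera does no harm, so **all cameras are maximal segments**. A *guard set* is a set of cameras that sees all of $\mathcal P$, and $\mathrm{opt}(\mathcal P)$ is the smallest size of a guard set.

Cutting $\mathcal P$ horizontally at all reflex vertices yields rectangles, the *horizontal slices*. The *midline* of such a slice is the horizontal segment that halves it. Vertical slices and their midlines are defined symmetrically. Let $M$ be the set of all midlines, and let $\Gamma$ be the set of cameras that contain an edge of $\mathcal P$. Then $|M|=O(n)$ and $|\Gamma|\le n$. The following discretization is essentially that of [4].

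**Lemma 1 (⋆).** *Some smallest guard set is a subset of $\Gamma$. A set $S\subseteq\Gamma$ is a guard set if and only if, for any two midlines that meet, at least one of them meets a camera of $S$.*

We only need office-like polygons whose corridors are all vertical. Such a polygon is a connected union of pairwise disjoint rectangular *rooms* and pairwise disjoint rectangular *corridors*. Each corridor meets exactly two rooms. Its top side lies in the relative interior of the bottom side of one, and its bottom side lies in the relative interior of the top side of the other. We call rooms and corridors *boxes*. The *span* of a box is its projection to the $x$-axis. Since boxes are attached only along horizontal sides, we have the following.

**Observation 2.** *In such a polygon, every horizontal camera is contained in exactly one box. A vertical camera sees an interior point of a box only if it meets that box, and then it sees the entire box.*

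We write $\tau(G)$ for the size of a smallest vertex cover of a graph $G$. Subdividing an edge twice increases $\tau$ by exactly one [22].

## 2 Computational complexity

This section contains all lower bounds, beginning with the central one.

**Theorem 3.** *Given a hole-free office-like polygon and an integer $k$, it is NP-complete to decide whether $k$ sliding cameras can guard the polygon.*

The reduction uses small integer coordinates and few vertices, which has two consequences.

**Corollary 4.** *MSC is NP-complete in simple polyominoes given as lists of cells. Unless ETH fails, MSC cannot be solved in time $2^{o(\sqrt n)}$ in hole-free office-like polygons.*

If holes are allowed, the same gadgets can encode non-planar graphs.

**Theorem 5.** *MSC is APX-complete in orthogonal polygons with holes and, unless ETH fails, cannot be solved in time $2^{o(n)}$. Both statements hold for office-like polygons.*

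Lemma 1 gives membership in NP, as well as a $2^{O(n)}$-time algorithm. Membership in APX is the constant-factor approximation of [4]. It remains to prove hardness.

### High-level idea of the reduction

We reduce from Vertex Cover. Each node of the graph becomes a camera. Each edge becomes a small part of the polygon that is seen by the cameras of both its endpoints. These parts are attached to a large *hall*. Forced cameras guard the hall, so the tracks of the other cameras may cross there without any effect.

The hall is a staircase of wide rooms. A vertical track leads from the right end of one room to the left end of the room $w$ floors higher. A horizontal track then leads to the right end of that room, where the next vertical track starts. This gives $w$ interleaved zigzag paths, which serve as the columns of a grid.

We start from graphs that fit this pattern. A *marked grid graph* $D$ of *width* $w$ is a subgraph, not necessarily induced, of the grid on $\{1,\dots,w-1\}^2$, together with a set of *marked* nodes. A marked node must have two vertical edges and no horizontal edge. We obtain $G(D)$ by subdividing each edge of $D$ once and replacing each marked node $j$ by two adjacent nodes $j^\uparrow$ and $j^\downarrow$. These inherit the upward and the downward edge of $j$, respectively.

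**Lemma 6 (⋆).** *Given a marked grid graph $D$ of width $w$ (in unary) and an integer $k$, deciding whether $\tau(G(D))\le k$ is NP-hard. Unless ETH fails, it is impossible in time $2^{o(w)}$.*

### Gadgets

An *upper tower* is a stack of boxes of height 1 that stands on a room of the hall, its *base*. Each tower has a *position* $z$, and we call $x-z$ the *offset* of a coordinate $x$. Towers are assembled from the following parts, with spans given as offsets.

| Part | Boxes, from bottom to top |
|---|---|
| short alcove | corridor $[-5,3]$, room $[-6,4]$ |
| long alcove | corridor $[-5,16]$, room $[-6,17]$ |
| wide neck | corridor $[-5,1]$ |
| narrow neck | corridor $[-5,-1]$ |
| cap | room $[-10,3]$, corridor $[-9,-7]$, room $[-10,-6]$ |

A tower consists of at most one alcove, followed by at most one neck. Every neck is followed by a cap; see Figure 1. A *lower tower* is an upper tower rotated by $180^\circ$. It hangs from the bottom side of its base, and all offsets change sign. We state definitions for upper towers only.

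```
o#######                              cap
  ::::                                cap
##########################            cap
          :o::::::                    narrow neck
        o###################          short alcove
          ::::::::::::::::            short alcove
        ########################...   base
              ::::::::::::::::::...   corridor of the hall
```

*Figure 1. An upper tower with rooms (#), corridors (:), and witnesses (o).*

**Witnesses.** Each part has one *witness* point, placed at mid-height of a box. For an alcove, it lies in the room at offset $-5.5$. For a neck, it lies at offset $-4$. For a cap, it lies in the last room at offset $-9.5$. A neck is *shielded* if no box is attached to the bottom side of its base at offset $-4$.

**Forced cameras.** The *cap camera* is the vertical camera at offset $-8$ through the three boxes of a cap. An *anchor* is a tower that consists of a short alcove only. Its *anchor camera* is the vertical camera at offset $0$ through this alcove. These cameras see their cap or anchor entirely. Caps and anchors play the role of the banning-type subpolygons of [13].

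**Lemma 7.** *Let $\mathcal P$ be an office-like polygon that consists of a hall and towers, with all necks shielded.*

1. *A horizontal camera in a tower sees only witnesses of that tower. A horizontal camera in a box $B$ of the hall sees only neck witnesses of towers with base $B$.*
2. *A vertical camera sees a witness only if its $x$-coordinate lies in the span of the box containing that witness.*
3. *A camera that sees a cap witness sees no other witness.*
4. *A horizontal camera in the base of a tower sees the entire neck. A vertical camera that meets the base sees the entire neck, or the entire alcove, if its $x$-coordinate lies in the span of the corridor of that part.*

*Proof.* For the witness $p$ of an alcove or a cap, $v(p)$ meets only the room containing $p$. For the witness $p$ of a shielded neck, $v(p)$ meets only the base, the alcove if there is one, the neck, and the first room of the cap. Together with Observation 2, this gives (1) and (2).

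A camera that sees a cap witness meets the last room of that cap. If it is horizontal, it lies in this room, which meets $v(p)$ for no other witness $p$. If it is vertical, its offset lies in $[-10,-6]$, outside the span of the neck. It therefore stays within the cap, which contains no other witness. This proves (3).

The span of a neck is contained in the span of the base and of every box between the two. Likewise, the span of an alcove's corridor is contained in those of the base and of the alcove's room. This proves (4). ∎

We call all necks, and all alcoves other than anchors, *demands*. Let $F$ be the set of cap cameras and anchor cameras. Both reductions conclude with the same counting argument.

**Lemma 8.** *Suppose that the demands of $\mathcal P$ correspond bijectively to the edges of a graph $G$, and that each node $u$ of $G$ is assigned a camera $\gamma(u)$. Assume the following.*

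- **(P1)** *For every vertex cover $C$ of $G$, the set $\gamma(C)\cup F$ is a guard set.*
- **(P2)** *A camera that sees the witness of a cap or an anchor sees no other witness.*
- **(P3)** *For every camera, the edges whose witnesses it sees have a common endpoint.*

*Then $\mathrm{opt}(\mathcal P)=\tau(G)+|F|$. Moreover, any guard set $S$ yields, in polynomial time, a vertex cover of size at most $|S|-|F|$.*

*Proof.* The upper bound on $\mathrm{opt}(\mathcal P)$ is (P1). Now let $S$ be a guard set. For each cap and each anchor, choose a camera of $S$ that sees its witness. By (P2), these $|F|$ cameras are distinct and see no witness of a demand. For every camera that does see such a witness, select the common endpoint provided by (P3). Every witness is seen, so the selected nodes form a vertex cover. ∎

### Construction for polygons without holes

*Proof of Theorem 3 and Corollary 4.* Let $D$ be a marked grid graph of width $w\ge3$, and let $G=G(D)$. We identify the node $(a,b)$ of $D$ with the number $j=a+wb$. Then $w<j<w^2$, and $w$ does not divide $j$. Horizontal edges have the form $\{j,j+1\}$, and vertical edges have the form $\{j,j+w\}$. We write $s_{j,j'}$ for the node of $G$ that subdivides $\{j,j'\}$.

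The hall consists of the rooms and corridors

$$R_i=[30i-6,\;30(i+w)+6]\times[2i,\;2i+1]\qquad(0\le i\le w^2),$$

$$C_i=[30i-3,\;30(i+w-1)+3]\times[2i-1,\;2i]\qquad(1\le i\le w^2).$$

At position $30j$, we attach an upper tower $U_j$ with base $R_j$ and a lower tower $L_j$ with base $R_{j-w}$, according to the following rules; see Figure 2.

- **Unmarked node $j$.** The tower $U_j$ has a long alcove if $\{j,j+1\}$ is an edge of $D$, and a wide neck if $\{j,j+w\}$ is. The tower $L_j$ has a long alcove if $\{j-1,j\}$ is an edge, and a wide neck if $\{j-w,j\}$ is.
- **Marked node $j$.** The tower $U_j$ has a short alcove and a narrow neck. The tower $L_j$ has a narrow neck.
- **$j\in\{w,2w,\dots,w^2\}$.** The tower $U_j$ is an anchor, and there is no $L_j$.

Apart from the caps on the necks, there are no other parts. Let $\mathcal P$ be the union of all boxes.

```
                U_j
                #|#################   R_j
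            #####|#############  L_{j+w}
        #########|#########
    #############|#####
#################|#                   R_{j-w}
                L_j
```

*Figure 2. Rooms of the hall for $w=4$, with the track at $x=30j$. Corridors are omitted.*

**Claim 9.** *The set $\mathcal P$ is a hole-free office-like polygon, and all necks are shielded.*

*Proof.* Each corridor is strictly narrower, on both sides, than the two rooms it is meant to join. We check that there are no further contacts. A rotation by $180^\circ$ maps the hall to itself and exchanges the sites of upper and lower towers, so it suffices to consider $U_j$.

This tower lies in the region $30j-10\le x\le30j+17$, $y\ge2j+1$. Hence it is disjoint from all other upper towers. Except for $R_j$, every box of the hall that reaches height $2j+1$ lies in $x\ge30j+24$. A lower tower $L_k$ that reaches this height has $k\ge j+w+1$, so it lies in $x\ge30k-17>30j+17$. Thus the boxes are glued along segments in the pattern of a tree, and $\mathcal P$ is simple.

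Only $C_j$ and possibly $L_{j+w}$ are attached to the bottom side of $R_j$. Both lie in $x\ge30j-3$, so a neck of $U_j$ is shielded. ◁

Next, we identify the long vertical tracks. For $w\le j\le w^2$ and $|d|\le2$, the span of $C_i$ contains $30j+d$ whenever $j-w<i\le j$. So the camera at $x=30j+d$ through $R_j$ reaches down to $R_{j-w}$. Similarly, the span of $C_i$ contains $30j+15$ whenever $j+1-w<i\le j$. So the camera at $x=30j+15$ through $R_j$ reaches $R_{j+1-w}$, the base of $L_{j+1}$.

The following table assigns a camera and a list of demands to every node of $G$. Each camera passes through the interior of $R_j$.

| Node $u$ | Camera $\gamma(u)$ | List of $u$ |
|---|---|---|
| unmarked $j$ | vertical, $x=30j$ | all demands of $U_j$ and $L_j$ |
| $j^\uparrow$ | vertical, $x=30j-2$ | alcove and neck of $U_j$ |
| $j^\downarrow$ | vertical, $x=30j+2$ | alcove of $U_j$, neck of $L_j$ |
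| $s_{j,j+1}$ | vertical, $x=30j+15$ | alcoves of $U_j$ and $L_{j+1}$ |
| $s_{j,j+w}$ | horizontal | necks of $U_j$ and $L_{j+w}$ |

Every demand occurs in exactly two lists, and the resulting pairs of nodes are precisely the edges of $G$. This defines the bijection for Lemma 8.

**Claim 10.** *Property (P1) holds.*

*Proof.* The anchor camera at $x=30j$ meets $R_{j-w},\dots,R_j$ and the corridors between them. Thus $F$ sees the whole hall, as well as all anchors and caps. By Lemma 7(4), each camera $\gamma(u)$ sees all demands in the list of $u$ entirely. The lists of a vertex cover contain every demand. ◁

**Claim 11.** *Properties (P2) and (P3) hold.*

*Proof.* By Lemma 7(3), we may consider a camera that sees some witness, but no cap witness. We show that it sees either just one anchor witness, or only witnesses from a single list.

Suppose that the camera is horizontal, and apply Lemma 7(1). If it lies in an anchor, it sees only the witness of this anchor. If it lies in another tower, we are done, because the demands of any one tower belong to a common list. Otherwise it lies in some room $R_j$ and sees at most the neck witnesses of $U_j$ and $L_{j+w}$. These necks exist only if $\{j,j+w\}$ is an edge, and then they form the list of $s_{j,j+w}$.

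Now suppose that the camera is vertical at $x=\xi$, and apply Lemma 7(2). The spans of alcoves and necks stay within distance 17 of their position, and only long alcoves exceed distance 6.

If $|\xi-30j|\le6$ for an integer $j$, then only towers at position $30j$ matter. There are three cases.

- If $U_j$ is an anchor, it is the only tower at this position.
- If $j$ is unmarked, all demands at this position are in the list of $j$.
- If $j$ is marked, the two necks have the disjoint offset ranges $[-5,-1]$ and $[1,5]$. The camera misses one of them, so the list of $j^\uparrow$ or of $j^\downarrow$ suffices.

Otherwise, $30j+6<\xi<30j+24$ for some $j$. Then only long alcoves of $U_j$ and $L_{j+1}$ matter, and they form the list of $s_{j,j+1}$. ◁

Lemma 8 now gives $\mathrm{opt}(\mathcal P)=\tau(G)+|F|$. The polygon has $n=O(w^2)$ vertices with integer coordinates of magnitude $O(w^2)$. It can therefore be written down in polynomial time, even cell by cell. A $2^{o(\sqrt n)}$-time algorithm for MSC would compute $\tau(G)$ in time $2^{o(w)}$. Both statements follow from Lemma 6. ∎

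The cameras $\gamma(u)$ and those in $F$ touch the boundary only at their ends. Hence the result does not depend on whether tracks may run along walls.

### Construction for polygons with holes

With holes, a neck can be shielded anywhere along its base, so one room can carry many necks.

*Proof of Theorem 5.* Let $H$ be a graph with nodes $1,\dots,\nu$ and edges $e_1,\dots,e_m$, where $m\ge1$. The hall has the rooms
$$R_u=[0,\;60(m+1)]\times[8u,\;8u+1]\qquad(1\le u\le\nu).$$
On $R_\nu$, we place anchors at the positions $60k+30$ for $0\le k\le m$. For each edge $e_k=\{u,v\}$ with $u<v$, we place two towers at position $60k$. The upper tower $U_k$ has base $R_v$, a short alcove, and a narrow neck. The lower tower $L_k$ has base $R_u$ and a narrow neck.

Each gap between consecutive rooms is bridged by corridors of height 7. Their spans are the components that remain of $[1,\,60(m+1)-1]$ after some deletions. For every edge $e_k=\{u,v\}$ with $u<v$, we delete the following open intervals, given as offsets from $60k$:

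- $(-11,11)$ in the gap above $R_v$ and in the gap below $R_u$, where these gaps exist;
- $(-5,-3)$ in the gap below $R_v$;
- $(3,5)$ in the gap above $R_u$.

The towers have height at most 6 and offsets in $[-10,10]$, so the first rule leaves enough space for them. The other two rules shield the necks. We obtain an office-like polygon $\mathcal P$ whose hall has at most $\nu-1+4m$ corridors. Hence $n=O(\nu+m)$.

Let $G$ arise from $H$ by replacing each edge $e_k$ by a path $v,k^\uparrow,k^\downarrow,u$. Its three edges correspond, in this order, to the neck of $U_k$, the alcove of $U_k$, and the neck of $L_k$. For a node $u$ of $H$, let $\gamma(u)$ be a horizontal camera in $R_u$. Let $\gamma(k^\uparrow)$ and $\gamma(k^\downarrow)$ be the vertical cameras through $R_v$ at $x=60k-2$ and $x=60k+2$. Both reach $R_u$, because no interval deleted between these rooms contains their coordinates.

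We verify (P1). By Lemma 7(4), each demand is seen entirely by the cameras of both its endpoints. The anchor cameras meet all rooms of the hall. They also meet all its corridors, except those lying between two intervals deleted for the same edge $e_k$. Such a corridor occurs only if $v=u+1$, and it has span $[60k-3,60k+3]$. It is met by both $\gamma(k^\uparrow)$ and $\gamma(k^\downarrow)$, and every vertex cover contains $k^\uparrow$ or $k^\downarrow$.

For (P2) and (P3), we use Lemma 7(1)–(3), the last of which handles caps. A horizontal camera in a tower sees only witnesses of that tower, and the two demands of $U_k$ share the endpoint $k^\uparrow$. A horizontal camera in $R_u$ sees only neck witnesses whose edges are incident to $u$. A vertical camera sees witnesses at only one position. At an anchor position, there is just one witness. At position $60k$, the camera misses one of the two necks, so $k^\uparrow$ or $k^\downarrow$ is a common endpoint.

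There are $2m$ caps and $m+1$ anchors, and $\tau(G)=\tau(H)+m$. Lemma 8 yields
$$\mathrm{opt}(\mathcal P)=\tau(H)+4m+1 .$$
Unless ETH fails, $\tau(H)$ cannot be computed in time $2^{o(\nu+m)}$ [16]. This proves the lower bound on the runtime.

Finally, a vertex cover of $G$ contains an inner node of every path $v,k^\uparrow,k^\downarrow,u$, and it contains both if it avoids $u$ and $v$. Delete all inner nodes, and add $u$ in the latter case. This gives a vertex cover of $H$ with at least $m$ fewer nodes. Thus a guard set of size $\mathrm{opt}(\mathcal P)+t$ yields a vertex cover of $H$ of size at most $\tau(H)+t$. If $H$ is cubic, then $m\le3\tau(H)$, and so $\mathrm{opt}(\mathcal P)\le14\,\tau(H)$. We therefore have an L-reduction from Vertex Cover in cubic graphs, which is APX-hard [2]. ∎

## 3 Dynamic programming for hole-free polygons

Our reduction without holes encodes planar graphs only. We now show that every simple polygon has an underlying planar structure, and we use it to match the lower bound of Corollary 4.

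**Theorem 12.** *A smallest guard set of a simple orthogonal polygon with $n$ vertices can be computed in time $2^{O(\sqrt n)}$.*

We process the cameras and midlines of Lemma 1 one at a time. As in the dynamic program of [13], we keep a small set of configurations that can stand in for all partial solutions. A cut through the polygon may cross linearly many segments, so we do not sweep geometrically. Instead, we choose an order in which the processed segments meet the remaining ones in only $O(\sqrt n)$ different ways.

The order comes from the correspondence between bipartite circle graphs and planar graphs, due to de Fraysseix [11]; see Oum [21] for its connection to width parameters. Grouping nodes by their outside neighborhoods is the standard approach for graphs of small clique-width [6].

### Preliminaries and subproblem definition

Let $\Sigma=\Gamma\cup M$. Its elements are distinct maximal segments, so parallel ones are disjoint.

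**Lemma 13 (⋆).** *If $\mathcal P$ is simple, we can compute in polynomial time a cyclic order of the $2|\Sigma|$ segment ends in which two segments have alternating ends if and only if they meet.*

For $A\subseteq\Sigma$, the *type* of a segment $s\in A$ is the set of segments in $\Sigma\setminus A$ that meet $s$.

**Lemma 14.** *We can order $\Sigma$ in polynomial time so that the segments of every prefix $A$ have $O(\sqrt n)$ distinct types.*

*Proof.* Place the ends on a circle as in Lemma 13. Join the two ends of each vertical segment by an arc inside the circle, and those of each horizontal segment by an arc outside. Parallel segments do not alternate, so this is possible without crossings. Contracting these arcs gives a planar 4-regular multigraph $K$ on $\Sigma$. Its edges are the pieces of the circle between consecutive ends.

By the separator theorem [20], the $t$ nodes of a planar graph can be partitioned in linear time into sets $X_1,X_2,X_3$ such that $|X_1|,|X_2|\le2t/3$, $|X_3|\le\sqrt{8t}$, and no edge joins $X_1$ to $X_2$. We apply this to $K$, order $X_1$ and $X_2$ recursively, and concatenate $X_1,X_2,X_3$. A prefix splits at most one of $X_1$ and $X_2$, and at most $4|X_3|$ edges are incident to $X_3$. Hence the number of edges leaving any prefix is at most
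$$\sum_{i\ge0}4\sqrt{8\,(2/3)^i\,|\Sigma|}=O(\sqrt n).$$

Let $A$ be a nonempty proper prefix. The ends of its segments form $r$ maximal runs on the circle. Exactly $2r$ edges of $K$ leave $A$, so $r=O(\sqrt n)$.

By Lemma 13, the type of $s\in A$ depends only on the runs that contain its two ends. If these runs coincide, the type is empty. The pairs of distinct runs joined by vertical segments form an outerplanar graph on $r$ nodes, so there are at most $2r$ such pairs. The same holds for horizontal segments. Thus there are at most $4r+1$ types. ∎

A *configuration* for a prefix $A$ is a pair $(S,Z)$, where $S\subseteq\Gamma\cap A$ and $Z\subseteq M\cap A$ consists of pairwise disjoint midlines. The midlines in $Z$ need not be met by a camera. A midline in $A\setminus Z$ is *pending* if it meets no camera of $S$. By Lemma 1, a set $S\subseteq\Gamma$ is a guard set if and only if some configuration $(S,Z)$ for $\Sigma$ has no pending midline.

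The *signature* of a configuration consists of three sets: the types occurring in $S$, the types occurring in $Z$, and the types of the pending midlines. The subproblem for $A$ is to find, for every attainable signature, a configuration that minimizes $|S|$.

### Computing configuration sets

We start with the empty configuration. When the next segment $s$ is added to $A$, we extend each stored configuration in up to two ways.

1. **$s\in\Gamma$.** Either we skip $s$, or we add it to $S$. In the latter case, exactly those pending midlines whose type contains $s$ stop being pending.
2. **$s\in M$.** We may add $s$ to $Z$ if and only if no type occurring in $Z$ contains $s$. We may always leave $s$ out of $Z$. It then becomes pending if and only if no type occurring in $S$ contains $s$.

Afterward, we delete $s$ from all types. If $s$ joined $S$, $Z$, or the pending midlines, we add its own type to the respective set. Among extensions with equal signatures, we keep one with the fewest cameras.

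Every configuration for $A\cup\{s\}$ is an extension of a configuration for $A$. Whether a step is allowed, its cost, and the resulting signature depend only on the step and the old signature. By induction, all subproblems are solved correctly. For $A=\Sigma$, we return a cheapest configuration without pending midlines.

### Runtime of the dynamic programming approach

A prefix with $t$ types has at most $8^t$ signatures, and $t=O(\sqrt n)$ by Lemma 14. There are $O(n)$ prefixes, and each extension takes polynomial time. The total runtime is $2^{O(\sqrt n)}$, which proves Theorem 12. ∎

## 4 Conclusions

We showed that guarding with sliding cameras is NP-complete in simple polygons, and that holes make the problem strictly harder under standard assumptions. Together with [3, 4, 12], this gives the following classification.

| | Decision problem | Approximation | Optimal runtime under ETH |
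|---|---|---|---|
| Without holes | NP-complete (Thm. 3) | PTAS [3] | $2^{\Theta(\sqrt n)}$ (Cor. 4, Thm. 12) |
| With holes | NP-complete [12] | APX-complete (Thm. 5, [4]) | $2^{\Theta(n)}$ (Lem. 1, Thm. 5) |

We leave open whether MSC is fixed-parameter tractable in the number of cameras, and whether simple polygons admit an efficient PTAS. The best approximation ratio achievable in polygons with holes also remains to be determined.

## A Omitted details of Section 1.3: Preliminaries

*Proof of Lemma 1.* The vertical sides of a horizontal slice lie on the boundary of $\mathcal P$. Its horizontal sides consist of pieces of edges and cuts, so each of them extends to a camera in $\Gamma$. A horizontal camera $s\notin\Gamma$ therefore runs through a single slice. If $v(p)$ meets $s$, it also meets the top side of this slice. Hence $s$ can be replaced by a camera in $\Gamma$. Vertical cameras are symmetric.

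If two midlines meet in a point $p$, they are $h(p)$ and $v(p)$. So the stated condition is necessary.

Conversely, assume the condition. Let $X$ be a horizontal and $Y$ a vertical slice whose interiors intersect. The horizontal sides of $Y$ avoid the interior of $X$, and the vertical sides of $X$ avoid the interior of $Y$. Thus the two rectangles cross completely, and their midlines meet. Some camera of $S$ meets one of these midlines. It is perpendicular to that midline, since distinct parallel maximal segments are disjoint. By maximality, it traverses the corresponding slice and sees all of it, including $X\cap Y$. The sets $X\cap Y$ cover $\mathcal P$. ∎

## B Omitted details of Section 2: Computational complexity

An instance of Grid Embedded SAT is a CNF formula $\varphi$ with at most three literals per clause and at most three occurrences per variable. It comes with a drawing of its incidence graph in the $g\times g$ grid, where edges are internally disjoint grid paths. Unless ETH fails, satisfiability of such instances cannot be decided in time $2^{o(g)}$ [9]. The problem is also NP-hard with $g$ polynomial in the size of $\varphi$: planar formulas of this kind are NP-hard to decide [8], and a drawing of polynomial size can be computed efficiently [24].

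*Proof of Lemma 6.* We may assume that no clause contains a variable twice. We use the textbook reduction to Vertex Cover [14]. The graph $H$ has an edge $x\bar x$ for each variable $x$, and a clique with one node per literal for each clause. Every clique node is joined to the node of its literal.

Let $k_0$ be the number of variables plus $\sum_c(|c|-1)$, where $c$ ranges over the clauses. A vertex cover of size at most $k_0$ contains exactly one literal of each variable and omits exactly one node of each clique. Such a choice is a cover if and only if the literal of every omitted node is chosen. So $\varphi$ is satisfiable if and only if $\tau(H)\le k_0$.

To draw $H$, we scale the given drawing by 3 and modify it around each variable and clause. In the following, that node is the origin.

- **Variable.** One of its literals occurs at most once. We place this literal at distance 1 from the origin, on the path of its occurrence. If it does not occur, we use a free direction and add a unit edge. The other literal stays at the origin.
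- **Clause with at most two literals.** One clique node stays at the origin. The other, if present, is placed at distance 1 on the path of its literal.
- **Clause with three literals.** Up to rotation, the paths leave to the left, downward, and to the right. We place their clique nodes at $(-1,0)$, $(0,0)$, and $(1,0)$. The third clique edge is routed through $(-1,1),(0,1),(1,1)$.

Each change stays within the square $[-1,1]^2$ around its origin. These squares are disjoint, so the drawing has no crossings.

We scale by 3 once more and mark one inner node on the path of each edge of $H$. If the path contains a scaled vertical grid edge, we mark an inner node of that edge. Otherwise, it contains a scaled horizontal grid edge, say from $(0,0)$ to $(3,0)$. We replace its middle third by the path
$$(1,0),\,(1,1),\,(1,2),\,(2,2),\,(2,1),\,(2,0)$$
and mark $(1,1)$. Different detours use different $3\times3$ cells, so they create no crossings.

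After a translation, we have a marked grid graph $D$ of width $w=O(g)$. An edge of $H$ that is drawn with $\ell$ grid edges becomes a path with $2\ell+1$ edges in $G(D)$. This amounts to $\ell$ double subdivisions, so
$$\tau(G(D))=\tau(H)+|E(D)|.$$
Hence $\varphi$ is satisfiable if and only if $\tau(G(D))\le k_0+|E(D)|$, and both assertions follow. ∎

## C Omitted details of Section 3: Dynamic programming

Segments in $\Sigma$ may run along the boundary or touch at their ends. We remove these degeneracies by thickening the polygon, similarly to [15].

*Proof of Lemma 13.* Consider all vertices of $\mathcal P$ and all endpoints of segments in $\Sigma$. Choose $\varepsilon>0$ so that any two distinct $x$-coordinates of these points, and any two distinct $y$-coordinates, differ by more than $3\varepsilon$. Non-adjacent edges of $\mathcal P$ then have $L_\infty$-distance greater than $3\varepsilon$. Therefore $\mathcal P'=\mathcal P+[-\varepsilon,\varepsilon]^2$, which arises by moving every edge outward by $\varepsilon$, is again a simple polygon.

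Extend every segment of $\Sigma$ by $\varepsilon$ at both ends. The relative interior of an extended segment lies in the interior of $\mathcal P'$. We claim that its ends lie on $\partial\mathcal P'$. By symmetry, consider the right end $(a,b)$ of an original horizontal segment, and let
$$Q=(a,\,a+3\varepsilon]\times[b-\varepsilon,\,b+\varepsilon].$$
No vertical edge of $\mathcal P$ meets $Q$. A horizontal edge meeting $Q$ would continue the segment beyond $(a,b)$, contradicting maximality. So $Q$ lies entirely inside or entirely outside $\mathcal P$, and by maximality it lies outside. Thus $(a+\varepsilon,b)\in\partial\mathcal P'$, as claimed.

By the choice of $\varepsilon$, disjoint segments remain disjoint. Segments that meet are perpendicular, and their extensions cross exactly once, at a point interior to both. The extended segments are therefore chords of the topological disk $\mathcal P'$ with pairwise distinct ends. Disjoint chords have non-alternating ends, and chords that cross exactly once have alternating ends. Sorting the ends along $\partial\mathcal P'$ gives the desired cyclic order. ∎
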